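\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dist}{dist}

\title{Rainbow cycles of prescribed lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,A)$ be the least $N$ such that any $N$ cycles on $n$ vertices with lengths in $A$ have a rainbow cycle with length in $A$. Dong and Xu asked about $f(n,A)$ when $A$ is a single length or a residue class. We prove that $f(n,\{k\})=\Theta(n^2/k+kn)$ for every odd $k$ with $3\le k\le n$, and that $f(n,A)=\Theta(an)$ for every class modulo $a$ whose least length $b$ is odd, once $n\ge a+b$. All constants are absolute. When the least length is even, $f(n,A)$ matches the corresponding Tur\'an number up to a factor which is bounded if that length is bounded or at least logarithmic.
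\end{abstract}

\section{Introduction}

Let $\cF$ be a family of sets, with repetitions allowed. A set $R$ is \emph{rainbow} if its elements can be assigned to pairwise different members of $\cF$ that contain them. Once such an assignment is fixed, the members that receive no element are \emph{unused}. A number of theorems say that if $\cF$ is large and all its members share a property, then some rainbow set has that property too. Examples are B\'ar\'any's colorful Carath\'eodory theorem \cite{barany} and the theorem of Drisko \cite{drisko} and Aharoni and Berger \cite{ab} on bipartite matchings.

Here the property is that of being a cycle with a prescribed length. A graph is a set of edges on the vertex set $[n]$, so $|G|$ is the number of edges of $G$. Put $\br n=\{3,\dots,n\}$. For nonempty $A\subseteq\br n$, an \emph{$A$-cycle} is a cycle with length in $A$, and $f(n,A)$ is the least $N$ such that every family of $N$ $A$-cycles has a rainbow $A$-cycle. The classes modulo $1$ and $2$ were settled by Aharoni, Briggs, Holzman and Jiang (all cycles, and odd cycles) and by Dong and Xu (even cycles).

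\begin{theorem}[\cite{abhj,dx}]\label{thm:known}
For $n\ge4$ we have $f(n,\br n)=n$,
\[
f\bigl(n,\br n\cap(2\Z+1)\bigr)=2\lceil n/2\rceil-1,
\qquad
f(n,\br n\cap2\Z)=\lfloor 6(n-1)/5\rfloor+1 .
\]
\end{theorem}

Dong and Xu \cite{dx} left two problems open: to find $f(n,A)$ for a general residue class, and to estimate $f(n,\{k\})$ for all $k$ up to $n$. For triangles, Gy\H{o}ri \cite{gyori} and Goorevitch and Holzman \cite{gh} showed that the answer is about $n^2/8$. The closest work on other lengths is that of Gerbner \cite{gerbner}. For fixed odd $k$, his arguments place $f(n,\{k\})$ between roughly $n^2/(4(k-1))$ and $n^2/4$.

We address both problems. Throughout, the constants in $O$, $\Omega$ and $\Theta$ are absolute, and $\ex(n,C_k)$ is the largest size of an $n$-vertex graph with no cycle of length $k$.

\begin{theorem}\label{thm:single}
Let $3\le k\le n$.
\begin{enumerate}[label=\textup{(\roman*)}]
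\item If $k$ is odd, then $f(n,\{k\})=\Theta(n^2/k+kn)$.
\item If $k$ is even, then $\Omega\bigl(kn+\ex(n,C_k)/k^2\bigr)\le f(n,\{k\})\le\ex(n,C_k)+1$.
\end{enumerate}
\end{theorem}

Thus, as an odd $k$ grows from $3$ to $n$, the threshold falls from order $n^2$ to order $n^{3/2}$ at $k\approx\sqrt n$, and then climbs back to order $n^2$. The Tur\'an number $\ex(n,C_k)$ is quadratic throughout.

\begin{theorem}\label{thm:residue}
Let $A=\br n\cap(a\Z+b)$, where $b$ is chosen so that $3\le b\le a+2$, and let $n\ge a+b$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $b$ is odd, then $f(n,A)=\Theta(an)$.
\item If $b$ is even and $g=n\cdot\ex(a,C_b)/a$, then $\Omega(bn+g/b^2)\le f(n,A)\le O(g)$.
\end{enumerate}
\end{theorem}

If $b\le n<a+b$, then $A=\{b\}$ and Theorem~\ref{thm:single} applies. To interpret the even cases, recall the bound of Bondy and Simonovits \cite{bs}:
\begin{equation}\label{eq:bs}
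\ex(m,C_{2j})\le 100j\,m^{1+1/j}\qquad(j\ge2,\ m\ge1).
\end{equation}
It shows that the answers are $\Theta(kn)$ for even $k\ge\log_2n$ and $\Theta(bn)$ for even $b\ge\log_2a$. The bounds also match when $k$ or $b$ is bounded. For instance, the threshold for length $4$ modulo $a$ is $\Theta(\sqrt a\,n)$. In the remaining range they differ by a factor $O(\log^2n)$ or $O(\log^2a)$, respectively.

Theorem~\ref{thm:single}(i) is a special case of a result on arbitrary sets of odd lengths.

\begin{theorem}\label{thm:odd}
Let $A=\{k_1<\dots<k_r\}\subseteq\br n$ consist of odd numbers. Put $k_0=0$, $k=k_r$ and $\Delta=\max_i(k_i-k_{i-1})$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $f(n,A)=O(n^2/k+\Delta n+n^{3/2})$.
\item If $k_{r-1}\le n/2$, then $f(n,A)=\Omega(n^2/k+\Delta n)$.
\item If $A=\{3,5,\dots,k\}$, then $f(n,A)=\Theta(n^2/k)$.
\end{enumerate}
\end{theorem}

Part (iii) interpolates between the results on triangles and on all odd cycles.

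Three of the constructions behind the lower bounds are short, and we give them now. The second is Gerbner's \cite{gerbner}. The third consists of distinct cycles, and so it confirms, for every fixed even cycle $F$, his conjecture that there are $\Omega_F(\ex(n,F))$ distinct copies of $F$ with no rainbow $F$.

\begin{observation}\label{obs:easy}
For $3\le k\le n$, there are families of $k$-cycles on $[n]$ with
\begin{enumerate}[label=\textup{(\roman*)}]
\item at least $n/3$ members and no rainbow cycle;
\item at least $n^2/(8k)$ members and no rainbow odd cycle of length at most $k$, if $k$ is odd;
\item at least $\ex(n,C_k)/(2k^2)$ members and no rainbow $k$-cycle, if $k$ is even.
\end{enumerate}
\end{observation}

\begin{proof}
(i) Take $\lfloor n/k\rfloor$ vertex-disjoint $k$-cycles, each $k-1$ times.

(ii) If $k>n/2$, use (i). Otherwise take $\lfloor n/(2(k-1))\rfloor\ge n/(4k)$ disjoint paths on $k-1$ vertices each. At least $n/2$ vertices remain. For each path and each remaining vertex $v$, form a cycle by joining $v$ to both ends of the path. The two edges at $v$ lie in no other member. An odd cycle in the union contains one of the paths and a further vertex. If its length is at most $k$, it is therefore a member of the family, and it is not rainbow.

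(iii) Let $m=\lfloor 2n/k\rfloor\ge\max\{2,n/k\}$. By averaging over $m$-subsets, there is a $C_k$-free graph $G$ on $m$ vertices with at least $\ex(n,C_k)/(2k^2)$ edges. Replace each vertex $v$ by a path $P_v$ on $k/2$ vertices with ends $v',v''$. For each $uv\in G$, take the cycle $P_u\cup P_v\cup\{u'v',u''v''\}$. The last two edges lie in no other member. A $k$-cycle in the union traverses an even number of the paths, and this number is positive because $G$ is $C_k$-free. Hence it is a member of the family, and it is not rainbow.
\end{proof}

\paragraph{Proof strategy.}
Our starting point is the following simple bound, observed in \cite{abhj}.

\begin{proposition}\label{prop:turan}
If every graph on $[n]$ with $N$ edges contains an $A$-cycle, then $f(n,A)\le N$.
\end{proposition}

\begin{proof}
Given $N$ $A$-cycles, take a largest rainbow graph. Either it has $N$ edges, or some member is unused, and then all edges of that member are already in the graph.
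\end{proof}

For odd lengths this gives only a quadratic bound, since the rainbow graph may be dense and bipartite. So we stop earlier, just before the rainbow graph acquires an \emph{elastic} subgraph, in which every edge can be replaced by longer paths of the same parity. In Section~\ref{sec:elastic} we show that this happens quickly, and that a shortest odd cycle using an edge of an elastic subgraph can be stretched to the required length. It remains to put the next edge on a short rainbow odd cycle. In Section~\ref{sec:odd} we do this with $O(n^2/k)$ further members, and we give the construction that accounts for the term $\Delta n$. Section~\ref{sec:rest} deduces Theorems~\ref{thm:single} and~\ref{thm:residue}.

\section{Elastic graphs}\label{sec:elastic}

Fix integers $n\ge3$ and $\Delta\ge1$, and put
\[
L=\lceil\log_2n\rceil,\qquad D=3\Delta+L^2+1 .
\]
A \emph{detour} of an edge $uv$ in a graph $K$ is a $u$--$v$ path in $K$ of odd length at least $3$. A path \emph{avoids} a vertex set $S$ if none of its inner vertices is in $S$. A nonempty graph $K$ is \emph{elastic} if every edge $e\in K$ satisfies the following conditions.
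\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} Whenever $2\le j\le L$ and $|S|\le10j$, the edge $e$ has a detour in $K$ of length $2j-1$ avoiding $S$.
\item\label{E2} Whenever $|S|\le D$, the edge $e$ has a detour in $K$ of length at most $2L-1$ avoiding $S$.
\end{enumerate}
The first condition gives exact lengths but tolerates few obstacles. The second tolerates many obstacles but only bounds the length.

The next proof uses the sampling argument of Bodwin and Patel \cite{bp} for fault-tolerant spanners.

\begin{lemma}\label{lem:count}
A graph $H$ on $[n]$ with no elastic subgraph has $O(n^{3/2}+\Delta n)$ edges.
\end{lemma}

\begin{proof}
Delete the edges of $H$ one at a time, always choosing an edge $e$ that violates \ref{E1} or \ref{E2} in the current graph. Fix one violation and let $S_e$ be the set witnessing it. We may assume that $S_e$ contains neither end of $e$. Give $e$ type $j$ if this is a violation of \ref{E1} for the value $j$, and type $0$ if it is a violation of \ref{E2}. Put $s_j=10j$ for $j\ge2$, and $s_0=D$.

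Fix a type $j$, and let $m_j$ be the number of edges of this type. Form a set $U$ by choosing each vertex independently with probability $p=1/(2s_j)$. Let $H_U$ consist of the edges $e$ of type $j$ with $e\subseteq U$ and $S_e\cap U=\varnothing$. Then
\[
\mathbb E|H_U|\ge m_jp^2(1-p)^{s_j}\ge m_jp^2/2 .
\]
If $C$ is an even cycle in $H_U$ and $e$ is the edge of $C$ that was deleted first, then $C-e$ was a detour of $e$ avoiding $S_e$ at that moment.

For $j\ge2$, it follows that $H_U$ has no cycle of length $2j$. By \eqref{eq:bs}, $|H_U|\le100jn^{1/j}|U|$. Taking expectations gives $m_j\le4000j^2n^{1+1/j}$.

For $j=0$, it follows that $H_U$ has no even cycle of length at most $2L$. A bipartite subgraph of $H_U$ with minimum degree at least $3$ would have at least $3\cdot2^{L-1}>n$ vertices. So every bipartite subgraph of $H_U$ has at most $2|U|$ edges, and $|H_U|\le4|U|$. This gives $m_0\le16Dn$.

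Summing over the types, $|H|=O(n^{3/2}+L^3n^{4/3}+Dn)=O(n^{3/2}+\Delta n)$.
\end{proof}

\begin{lemma}\label{lem:stretch}
Let $K$ be an elastic subgraph of a graph $G$. Suppose that some odd cycle of $G$ contains an edge of $K$, and let $\ell$ be the least length of such a cycle. Then $G$ has a cycle of length $\ell+2h$ for every integer $h$ with $0\le 2h\le\Delta$.
\end{lemma}

\begin{proof}
Let $C$ be such a cycle of length $\ell$. We first show that
\begin{equation}\label{eq:geo}
\dist_C(x,y)\le\dist_K(x,y)\qquad\text{for all }x,y\in V(C).
\end{equation}
By cutting a path of $K$ at its vertices on $C$, it is enough to consider an $x$--$y$ path $P\subseteq K$ that avoids $V(C)$. Suppose both arcs of $C$ between $x$ and $y$ are longer than $P$. Then $P$ forms with them two cycles shorter than $C$, each containing an edge of $K$. One of the two is odd, contrary to the choice of $C$. This proves \eqref{eq:geo}.

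Fix $uv\in C\cap K$, and let $S_r$ be the set of vertices of $C$ within distance $r$ of $u$ in $K$. By \eqref{eq:geo}, $|S_r|\le2r+1$. We may assume that $h\ge1$.

By \ref{E1}, there is a detour $uxyv$ avoiding $S_2$, and so $x,y\notin V(C)$. Let $P_1$ be the edge $ux$. For $2\le j\le L$, use \ref{E1} to choose a detour $P_j$ of $ux$ of length $2j-1$ avoiding $S_{2j}\cup\{y\}$. Each $P_j$ then avoids $V(C)\cup\{y\}$. The set $Z=V(P_1)\cup\dots\cup V(P_L)$ has at most $2+L(L-1)\le L^2$ elements.

Consider the $y$--$v$ paths in $K$ that avoid $V(C)\cup Z$ and have odd length at most $2h-1$. The edge $yv$ is one of them. Let $Q$ be a longest one. We claim that $|Q|\ge2h-2L+1$. Otherwise, apply \ref{E2} to an edge of $Q$ and the set $V(Q)\cup Z\cup S_{2h}$, whose size is at most $2h+L^2+4h+1\le D$. Replacing this edge by its detour gives a longer $y$--$v$ path in $K$, still of odd length at most $2h-1$. Its new vertices are within distance $2h$ of $u$ in $K$ and are not in $S_{2h}$, so they are not on $C$. This contradicts the choice of $Q$.

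Hence $|Q|=2h-2j+1$ for some $1\le j\le L$. The path $P_j\cup\{xy\}\cup Q$ joins $u$ to $v$, avoids $V(C)$ and has length $2h+1$. Together with $C-uv$ it forms the required cycle.
\end{proof}

\section{Proof of Theorem~\ref{thm:odd}}\label{sec:odd}

\subsection{Short odd cycles}

As in \cite{dx}, we use the parities of the three cycles in a theta graph. Our theta graphs come from shortest paths to a root, which lets us keep track of lengths as well.

\begin{lemma}\label{lem:ear}
Let $G_0$ be a connected spanning graph on $[n]$, let $v\in[n]$, and write $d(x)=\dist_{G_0}(v,x)$. Let $G\supseteq G_0$ satisfy $|d(x)-d(y)|\le1$ for all $xy\in G$. For a cycle $C$, put
\[
\omega(C)=|C|+2\min_{x\in V(C)}d(x).
\]
If $C\subseteq G$ is an odd cycle not contained in $G_0$, then $G$ has an odd cycle $C'$ with exactly one edge outside $G_0$ and $\omega(C')\le\omega(C)$.
\end{lemma}

\begin{proof}
Call the edges outside $G_0$ \emph{foreign}. We induct on the number of foreign edges of $C$, and may assume that it is at least two. Deleting them cuts $C$ into at least two paths, possibly single vertices, which we call segments. Let $w$ minimize $d$ on $C$. Choose a segment $S$ not containing $w$, and let $y$ minimize $d$ on $S$.

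Take shortest paths $P_y$ and $P_w$ in $G_0$ from $y$ and $w$ to $v$. Then $P_w$ meets $C$ only in $w$, and $P_y$ meets $S$ only in $y$. In particular $y$ is not on $P_w$, so $y\ne v$. Let $z$ be the first vertex of $P_y$ after $y$ that lies on $C$ or on $P_w$. Define a path $Q\subseteq G_0$ as follows.
\begin{itemize}
\item If $z\in V(C)$, put $z^*=z$ and let $Q$ follow $P_y$ from $y$ to $z$.
\item If $z\notin V(C)$, put $z^*=w$ and let $Q$ follow $P_y$ from $y$ to $z$ and then $P_w$ from $z$ to $w$.
\end{itemize}
In both cases $Q$ avoids $V(C)$, joins $y$ to a vertex $z^*\in V(C)\setminus V(S)$, and has length
\[
|Q|=d(y)+d(z^*)-2d(z).
\]
Both arcs of $C$ between $y$ and $z^*$ contain a foreign edge. One of them forms an odd cycle $C_1$ with $Q$; call the other one $R$. The cycle $C_1$ has at least one foreign edge, and fewer than $C$ has. By induction, it suffices to show that $\omega(C_1)\le\omega(C)$.

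If $w\in V(R)$, then $|R|\ge d(y)+d(z^*)-2d(w)$. Since $z$ lies on $C_1$,
\[
\omega(C_1)\le|C|-|R|+|Q|+2d(z)\le|C|+2d(w)=\omega(C).
\]
If $w\notin V(R)$, then $z^*\ne w$, and so $z^*=z$. Now $|Q|=d(y)-d(z)\le|R|$, and $w$ lies on $C_1$. Again $\omega(C_1)\le\omega(C)$.
\end{proof}

We combine this with a rainbow shortest-path tree. Such trees also underlie the weighted rainbow path theorem presented in \cite[Theorem~10.1]{choice}.

\begin{proposition}\label{prop:short}
Let $k\le n$, and let $\cF$ be a family of odd cycles of length at most $k$, none of which is itself rainbow. Let $H$ be a rainbow graph with $|\cF|-|H|\ge12n^2/k$. Then some rainbow graph $G\supseteq H$ contains an odd cycle of length at most $k$ that is not contained in $H$. If all members of $\cF$ have length $k$, then $|\cF|-|H|\ge n^2/k+n$ suffices.
\end{proposition}

\begin{proof}
Fix an assignment for $H$. As long as an unused member has an edge joining two components, add that edge and assign it to that member. Isolated vertices count as components here. After fewer than $n$ steps we obtain a rainbow graph $H_1$ such that each unused member lies within one component of $H_1$. Let $\cF_1$ be the family of unused members. Add a minimal set $B$ of auxiliary edges to make $H_1\cup B$ connected on $[n]$. These edges remain bridges when all members of $\cF_1$ are added, so none of the cycles below uses them.

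We claim that there are a vertex $v$ and a subfamily $\cF_2\subseteq\cF_1$ with at least $n$ members such that
\begin{equation}\label{eq:root}
|C|+2\dist_{H_1\cup B}(v,V(C))\le k\qquad\text{for all }C\in\cF_2 .
\end{equation}
If the lengths of the members of $\cF_1$ sum to at least $n^2$, then some vertex lies on $n$ of them, and the claim holds. This covers the last sentence of the proposition. Otherwise, fewer than $2n^2/k$ members of $\cF_1$ have length at least $k/2$. As $|\cF_1|\ge11n^2/k$, at least $9n^2/k$ of them are shorter than $k/2$. Take a closed walk of length $2n-2$ around a spanning tree of $H_1\cup B$, and mark every $\lceil k/4\rceil$-th vertex, starting with the first. At most $8n/k+1\le9n/k$ vertices are marked, and every vertex is within distance $k/4$ of a marked one. Some marked vertex $v$ is therefore within distance $k/4$ of at least $n$ of the short members. This proves the claim.

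Choose a graph $R$, rainbow with respect to $\cF_2$, that minimizes the sum of the distances from $v$ in $G_0=H_1\cup B\cup R$. Subject to this, let $|R|$ be smallest. Then $R$ lies in a breadth-first search tree of $G_0$ rooted at $v$, so $|R|\le n-1$ and some $C\in\cF_2$ is unused by $R$. Write $d(x)=\dist_{G_0}(v,x)$. Every edge $xy$ of $C$ satisfies $|d(x)-d(y)|\le1$, since otherwise adding it to $R$ would decrease the sum.

The graph $H_1\cup R$ is rainbow and $C$ is not, so $C\not\subseteq G_0$. By \eqref{eq:root}, $\omega(C)\le k$. Lemma~\ref{lem:ear}, applied to $G_0\cup C$, gives an odd cycle $C'$ of length at most $k$ with exactly one edge $e$ outside $G_0$. Assigning $e$ to $C$ shows that $G=H_1\cup R\cup\{e\}$ is rainbow. Since $C'\subseteq G$ and $e\notin H$, we are done.
\end{proof}

\subsection{A family that skips a gap}

We need quadratically many Hamiltonian paths with no rainbow one, inside a bipartite graph. The hexagons below play a role similar to that of the exclusive-or gadgets of Garey, Johnson and Tarjan \cite{gjt}.

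\begin{lemma}\label{lem:gadget}
For every $q\ge1$, there are a bipartite graph $W$ on $14q+2$ vertices, two vertices $s,t$, and a family of $q^2$ Hamiltonian $s$--$t$ paths of $W$ that has no rainbow Hamiltonian $s$--$t$ path.
\end{lemma}

\begin{proof}
Each symbol $*$ below stands for a new unnamed vertex. Start with the disjoint union of
\begin{itemize}
\item a cycle $X=x_1\,x_1'*{}*x_2\,x_2'*{}*\cdots x_q\,x_q'*{}*x_1$ of length $4q$;
\item hexagons $Y_j=u_j*w_j\,w_j'*u_j'\,u_j$ for $j\in[q]$;
\item paths $y_{j-1}'*{}*y_j$ for $j\in[q]$, and two further vertices $s$ and $t=y_q'$.
\end{itemize}
Obtain $W$ by adding, for all $i,j\in[q]$, the edges
\[
sw_j,\quad w_j'y_0',\qquad y_ju_j,\quad u_j'y_j',\qquad y_jx_i,\quad x_i'y_j' .
\]
Put $s$ and all $y_j,u_j',w_j',x_i'$ on one side, and the other named vertices on the other side. This extends to a bipartition of $W$.

For $i,j\in[q]$, define a Hamiltonian path $P_{ij}$ as follows. Go from $s$ to $w_j$, the long way around $Y_j$ to $w_j'$, and on to $y_0'$. Then, for $h=1,\dots,q$, follow the path from $y_{h-1}'$ to $y_h$ and continue to $y_h'$ in one of two ways. If $h\ne j$, go the long way around $Y_h$ from $u_h$ to $u_h'$. If $h=j$, go the long way around $X$ from $x_i$ to $x_i'$. The edges $y_jx_i$ and $x_i'y_j'$ belong to $P_{ij}$ and to no other path of the family. So it suffices to show that every Hamiltonian $s$--$t$ path $P$ of $W$ contains such a pair of edges.

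The unnamed vertices have degree two, so $P$ contains all edges at them. Every named vertex other than $s,t$ has exactly one unnamed neighbor, and $s,t$ have none. Hence the remaining edges of $P$ form a perfect matching $M$ of the named vertices. Let $w_j$ be matched to $s$. For each $h\ne j$ we must have $w_hw_h'\in M$. As $P$ does not contain the cycle $Y_h$, we get $u_hu_h'\notin M$, and so $y_hu_h,u_h'y_h'\in M$. Finally, $P$ does not contain $X$, so $x_ix_i'\notin M$ for some $i$. The only partners left for $x_i$ and $x_i'$ are $y_j$ and $y_j'$.
\end{proof}

\begin{proposition}\label{prop:gap}
Let $0\le\ell'<\ell\le n$ and $\ell-\ell'\ge19$. There is a family of $\Omega\bigl((\ell-\ell')(n-\ell')\bigr)$ cycles of length $\ell$ on $[n]$ in which every rainbow odd cycle has length strictly between $\ell'$ and $\ell$. If $n=\ell$, the family has no rainbow $\ell$-cycle, whatever the parity of $\ell$.
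\end{proposition}

\begin{proof}
Put $q=\lfloor(\ell-\ell'-5)/14\rfloor\ge1$ and $m=14q+2$, so that $(\ell-\ell')/2\le m\le\ell-\ell'-3$. Take a path $T$ on $\ell-m\ge\ell'+3$ vertices with ends $s^*,t^*$. On the other vertices place $p=\lfloor(n-\ell+m)/m\rfloor\ge1$ disjoint copies of the graph $W$ from Lemma~\ref{lem:gadget}. Join $s^*$ to every copy of $s$, and $t^*$ to every copy of $t$. Each path $P_{ij}$ in each copy is completed by $T$ to an $\ell$-cycle. As $n-\ell+m\ge(n-\ell')/2$, the number of these cycles is $pq^2=\Omega\bigl((\ell-\ell')(n-\ell')\bigr)$.

A cycle that uses an edge of $T$ contains all of $T$ and crosses exactly one copy of $W$ from $s$ to $t$. Its length is greater than $\ell'$ and at most $\ell$. If the length is $\ell$, it crosses that copy along a Hamiltonian path, and so it is not rainbow. Every odd cycle uses an edge of $T$, because the rest of the graph is bipartite. When $n=\ell$, so does every $\ell$-cycle, because $T$ has an inner vertex.
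\end{proof}

\subsection{Finishing the proof}

We begin with the upper bounds. Let $\cF$ be a family of $A$-cycles with no rainbow $A$-cycle. If $A=\{3,5,\dots,k\}$, then Proposition~\ref{prop:short} with $H=\varnothing$ gives $|\cF|<12n^2/k$. This is the upper bound in (iii).

For (i), let $H$ be a largest rainbow graph with no elastic subgraph, where elasticity is defined using the largest gap $\Delta$ of $A$. By Lemma~\ref{lem:count}, it suffices to prove that $|\cF|-|H|<12n^2/k$. Suppose not. Proposition~\ref{prop:short} gives a rainbow graph $G\supseteq H$ and an odd cycle in $G$ of length at most $k$ through an edge $e\notin H$. The graph $H\cup\{e\}$ is rainbow, so it has an elastic subgraph $K$, and necessarily $e\in K$.

Let $\ell$ be the least length of an odd cycle of $G$ containing an edge of $K$. Then $\ell\le k$, so $k_{i-1}<\ell\le k_i$ for some $i$. The difference $k_i-\ell$ is even and less than $\Delta$. By Lemma~\ref{lem:stretch}, $G$ contains a cycle of length $k_i$. This is a rainbow $A$-cycle, a contradiction.

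We turn to the lower bounds. Observation~\ref{obs:easy}(ii) gives $f(n,A)>n^2/(8k)$, which completes (iii). For (ii), it remains to show that $f(n,A)=\Omega(\Delta n)$. If $\Delta<19$, use Observation~\ref{obs:easy}(i). Otherwise choose $i$ with $k_i-k_{i-1}=\Delta$, and apply Proposition~\ref{prop:gap} with $\ell=k_i$ and $\ell'=k_{i-1}\le n/2$. This completes the proof of Theorem~\ref{thm:odd}. \qed

\section{Proofs of Theorems~\ref{thm:single} and~\ref{thm:residue}}\label{sec:rest}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
For odd $k$, apply Theorem~\ref{thm:odd} with $r=1$ and $\Delta=k$, and note that $2n^{3/2}\le n^2/k+kn$.

For even $k$, the two bounds involving $\ex(n,C_k)$ follow from Proposition~\ref{prop:turan} and Observation~\ref{obs:easy}(iii). If $k\ge19$, then Proposition~\ref{prop:gap} with $\ell'=0$ gives $\Omega(k^2)$ cycles of length $k$ on $k$ vertices with no rainbow $k$-cycle. Taking $\lfloor n/k\rfloor$ disjoint copies gives the bound $\Omega(kn)$. If $k<19$, use Observation~\ref{obs:easy}(i).
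\end{proof}

For residue classes we use three known results on uncolored graphs.

\begin{theorem}\label{thm:cited}
There is an absolute constant $c$ such that the following hold for all $a\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Verstra\"ete \cite{verstraete})} Every graph of average degree at least $ca$ has cycles of $a$ consecutive even lengths.
\item \textup{(Ma \cite{ma})} Every $2$-connected non-bipartite graph of average degree at least $ca$ has cycles of $a$ consecutive odd lengths.
\item \textup{(Sudakov and Verstra\"ete \cite{sv})} If $3\le b<a$, then every $C_b$-free graph of average degree at least $192\ex(a,C_b)/a$ has cycles of $a$ consecutive even lengths.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:linear}
If $A=\br n\cap(a\Z+b)$ is nonempty, then $f(n,A)=O(an)$.
\end{lemma}

\begin{proof}
If $a\Z+b$ contains an even number, then it meets any $a$ consecutive even numbers. In this case the lemma follows from Theorem~\ref{thm:cited}(i) and Proposition~\ref{prop:turan}.

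Otherwise $a\Z+b$ consists of odd numbers and meets any $a$ consecutive odd numbers. Let $\cF$ be a family of at least $(ca+3)n$ $A$-cycles. A \emph{block} of a graph is a bridge or a maximal $2$-connected subgraph. For a graph $H$ on $[n]$, put
\[
\Phi(H)=3\,\#\{\text{components}\}+2\,\#\{\text{bipartite blocks}\}+\#\{\text{non-bipartite blocks}\}.
\]
Adding an edge decreases $\Phi$ if the edge joins two components, merges several blocks, or makes a bipartite block non-bipartite. Starting with the empty graph, for which $\Phi=3n$, build a rainbow graph $H$ by adding such edges from unused members for as long as possible. Then $|H|\le3n$.

Now every edge of an unused member has both ends in one block of $H$, and on opposite sides if that block is bipartite. Adding any set of such edges changes neither the vertex sets of the blocks nor which of them are bipartite. Since the unused members are odd cycles, each of them lies within the vertex set of a non-bipartite block.

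Extend $H$ to a rainbow graph $G$ by adding one new edge from each unused member in turn. If some member offers no new edge, it is a rainbow $A$-cycle, and we are done. Otherwise the non-bipartite blocks of $G$ contain at least $can$ edges in total. The orders of all blocks sum to at most $2n$, so some non-bipartite block has average degree at least $ca$. By Theorem~\ref{thm:cited}(ii), it contains an $A$-cycle, which is rainbow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:residue}]
(i) The upper bound is Lemma~\ref{lem:linear}. For the lower bound we may assume that $a\ge19$, by Observation~\ref{obs:easy}(i). Apply Proposition~\ref{prop:gap} on $a+b$ vertices with $\ell=a+b$ and $\ell'=b$. Since $b$ is odd, this gives $\Omega(a^2)$ cycles of length $a+b$ with no rainbow cycle of length $b$ or $a+b$. Take $\lfloor n/(a+b)\rfloor=\Omega(n/a)$ disjoint copies.

(ii) If $b<a$, then by Theorem~\ref{thm:cited}(iii) every graph on $[n]$ with at least $96g$ edges has an $A$-cycle, and Proposition~\ref{prop:turan} gives the upper bound. If $b\ge a$, then $\ex(a,C_b)=\Omega(a^2)$, as $a\ge2$, and we use Lemma~\ref{lem:linear}.

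The family of $\Omega(bn)$ cycles of length $b$ from the proof of Theorem~\ref{thm:single} has components of order at most $b$, so it has no rainbow $A$-cycle. Finally, put $m=a+b-1\le3a$. The only element of $A$ up to $m$ is $b$. Observation~\ref{obs:easy}(iii) gives at least $\ex(a,C_b)/(2b^2)$ cycles of length $b$ on $m$ vertices with no rainbow $b$-cycle. Taking $\lfloor n/m\rfloor$ disjoint copies gives $f(n,A)=\Omega(g/b^2)$.
\end{proof}

\section{Concluding remarks}

Unlike Theorem~\ref{thm:known}, our results give orders of magnitude and not exact values. For odd $k=o(\sqrt n)$, Gerbner's construction and the last sentence of Proposition~\ref{prop:short} yield
\[
(1-o(1))\frac{n^2}{4(k-1)}\le f(n,\{k\})\le(1+o(1))\frac{n^2}{k}.
\]
We conjecture that the lower bound is asymptotically correct for every fixed odd $k$, as it is for $k=3$.

Two other gaps remain. We do not know whether the factors $k^2$ and $b^2$ in the even cases can be removed. Also, the term $n^{3/2}$ in Theorem~\ref{thm:odd}(i) matters when $k\gg\sqrt n$ and $\Delta\ll\sqrt n$. It comes from having to lengthen a cycle by exactly two. Is it true that $f(n,A)\le n^{o(1)}(n^2/k+\Delta n)$ for every set $A$ of odd lengths?

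\end{document}
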